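\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Mod{{\rm Mod}}
\newcommand\Sym{{\rm Sym}}
\newcommand\Br{{\rm Br}}
\newcommand\cC{\mathcal{C}}
\newcommand\hG{\widehat{G}}

\title{Generating Mapping Class Groups of Punctured Surfaces
by Three Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Mod_{g,b}$ be the mapping class group of an oriented surface of
genus $g\geq 3$ with $b$ punctures. Kassabov generated this group by
$4$ to $9$ involutions, depending on $g$ and $b$. For $b>0$, three
involutions were known to suffice only in genus at least $13$ and for
special values of $b$. We find the smallest number of involutions which
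generate $\Mod_{g,b}$ for every pair $(g,b)$ except one. This number is
$4$ if $g=3$, and it is $3$ if $g\geq 4$ and $(g,b)\neq(4,5)$. For the
remaining group $\Mod_{4,5}$ we show only that it is $3$ or $4$.
\end{abstract}

\section{Introduction}

Let $\Sigma_{g,b}$ be a closed oriented surface of genus $g$ with $b$
marked points, called punctures. Its mapping class group $\Mod_{g,b}$
consists of the isotopy classes of orientation-preserving homeomorphisms
which permute the punctures. The classes fixing every puncture form a
subgroup $\Mod^0_{g,b}$, and there is an exact sequence
$$
1 \to \Mod^0_{g,b} \to \Mod_{g,b} \to \Sym_b \to 1.
$$

McCarthy and Papadopoulos~\cite{MP} showed that involutions generate
$\Mod_{g,0}$ when $g\geq 3$. Luo~\cite{Luo} found finite generating sets
of involutions for all $g\geq 3$ and all $b$, and asked whether their
size can be bounded. In genus $1$ and $2$ no such sets exist. Brendle
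and Farb~\cite{BF} obtained the bound $6$ for closed surfaces.
Kassabov~\cite{Ka} treated an arbitrary number of punctures. He used $4$
involutions for $g\geq 8$, and between $4$ and $9$ in smaller genus.
Monden~\cite{Mo1} extended the bound $4$ to all $g\geq 7$ and the bound
$5$ to all $g\geq 5$.

For closed surfaces the exact answer is now known. Korkmaz~\cite{Ko}
proved that $4$ involutions suffice for $g\geq 3$ and $3$ for $g\geq 8$,
and Y{\i}ld{\i}z~\cite{Yi} lowered the last bound to $g\geq 6$. Guo and
Sun~\cite{GS} proved that $\Mod_{3,0}$ is not generated by $3$
involutions. They also report a theorem of Guo that $3$ involutions
generate $\Mod_{4,0}$ and $\Mod_{5,0}$.

Much less is known in the presence of punctures.
Monden~\cite[Question~5.5]{Mo2} asked whether $3$ involutions generate
$\Mod_{g,b}$ for all $g\geq 3$ and $b\geq 0$. Altun\"oz, Pamuk and
Y{\i}ld{\i}z~\cite{APY1} proved this when $g\geq 14$ and $b$ is $2$, $3$
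or an even number at least $10$; see~\cite{APY2} for $g=13$. For
$3\leq g\leq 6$ they obtained $4$ involutions when $b$ is even or $b=3$,
and $5$ involutions when $b\geq 5$ is odd. Our main result answers
Monden's question for all pairs $(g,b)$ but one.

\begin{theorem}
\label{main}
Let $g\geq 3$ and $b\geq 0$. The smallest number of involutions which
generate $\Mod_{g,b}$ is:

a) $3$ if $g\geq 5$;

b) $3$ if $g=4$ and $b\neq 5$;

c) $4$ if $g=3$;

d) $3$ or $4$ if $g=4$ and $b=5$.
\end{theorem}

\begin{remark}
\label{lower}
The new part of the theorem is the upper bounds. Two involutions generate
a dihedral group, so at least $3$ are always needed. Forgetting the
punctures maps $\Mod_{g,b}$ onto $\Mod_{g,0}$, so the lower bound in c)
follows from the theorem of Guo and Sun. The same map reduces the upper
bounds for $b=0$ to those for $b=1$. From now on we assume that $b\geq 1$.
\end{remark}

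\begin{remark}
Several of our tools come from earlier papers. The two half turns whose
product moves the handles and the punctures cyclically are those
of~\cite{BF,Ka}, in a different model, and the lantern relation is used
as in~\cite{Luo}. From Korkmaz~\cite{Ko} we take the idea of multiplying a
half turn by a product of twists which it inverts, the equivalence
relation on curves, and the argument of Lemma~\ref{trick}. Half twists
were inserted in such products in~\cite{APY1}. Roots of twists around
non-separating curves, which we use for $\Mod_{4,6}$, were discovered by
Margalit and Schleimer~\cite{MS}; see also~\cite{Mo3}. To reach small
genus we add the commutator identities of Lemma~\ref{comm}. To obtain odd
permutations we use involutions which fix additional punctures.
\end{remark}

\section{Generating the mapping class group by a rotation and Dehn twists}

Maps are composed from right to left, curves are taken up to isotopy, and
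$T_c$ is the Dehn twist around $c$. If $c$ and $d$ meet once, then
\begin{equation}
\label{braid}
T_cT_dT_c=T_dT_cT_d,\qquad T_cT_d(c)=d,\qquad T_c(d)=T_d^{-1}(c).
\end{equation}
If $c$ and $c'$ are disjoint and each meets $d$ once, then $T_cT_d$ takes
them to $d$ and $T_cT_{c'}^{-1}(d)$. Therefore
\begin{equation}
\label{leaves}
T_cT_{c'}^{-1}(d) \mbox{ is disjoint from } d.
\end{equation}
A \emph{chain} is a sequence of curves in which consecutive curves meet
once and all other pairs are disjoint.

Remove from the unit disk $g$ small round holes, with centers at radius
$1/2$ and angles $2\pi i/g$. Our surface is the double of this planar
surface, so it has a top sheet and a bottom sheet. We call the unit
circle the \emph{equator} and give it the coordinate
$t\in\mathbb{R}/b\mathbb{Z}$, where the angle is $2\pi t/b$. The
punctures are the half-integer points of the equator. For an integer $j$,
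\emph{gap $j$} is the arc from $j-\frac12$ to $j+\frac12$.

Let $\beta_i$ be the boundary of hole $i$, and let $\gamma_i$ be the
double of the shortest segment between holes $i$ and $i+1$. These indices
are taken modulo $g$. For $i,j\in\mathbb{Z}$, consider the arc which goes
radially from hole $i$ out to radius $3/4$ and then to the equator, its
angle changing linearly from $2\pi i/g$ to $2\pi j/b$. Its double is a
curve $\alpha_{i,j}=\alpha_{i+g,j+b}$; see Figure~\ref{model}. This curve
meets $\beta_i$ once and misses the other $\beta$'s and all $\gamma$'s.
Moreover
\begin{equation}
\label{disjoint}
\alpha_{i,j} \mbox{ and } \alpha_{i',j'} \mbox{ are disjoint if }
0\leq i'-i\leq g \mbox{ and } 0\leq j'-j\leq b.
\end{equation}
We write $A_{i,j}$, $B_i$, $C_i$ for the twists around $\alpha_{i,j}$,
$\beta_i$, $\gamma_i$.

\begin{figure}
\centering
\begin{tikzpicture}[scale=2.5]
\draw (0,0) circle (1);
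\draw (0:0.5) -- (90:0.5) -- (180:0.5) -- (270:0.5) -- cycle;
\foreach \a/\n in {0/0,90/1,180/2,270/3}{
  \draw[fill=white] (\a:0.5) circle (0.12);
  \node at (\a:0.5) {\small $\beta_{\n}$};}
\foreach \a/\n in {45/0,135/1,225/2,315/3}{
  \node at (\a:0.24) {\small $\gamma_{\n}$};}
\foreach \a in {22.5,67.5,112.5,157.5,202.5,247.5,292.5,337.5}{
  \fill (\a:1) circle (0.022);}
\draw (0:0.62) -- (0:1);
\draw (90:0.62) -- (90:0.75) to[out=20,in=170] (45:1);
\node at (0.81,-0.08) {\small $\alpha_{0,0}$};
\node at (0.38,0.68) {\small $\alpha_{1,1}$};
\node at (22.5:1.12) {$\frac12$};
\node at (67.5:1.14) {$\frac32$};
\node at (-22.5:1.17) {$-\frac12$};
\end{tikzpicture}
\caption{The top sheet for $g=4$ and $b=8$.}
\label{model}
\end{figure}

For integers $k$ and $l$, let $\rho_{k,l}$ be the involution which
exchanges the sheets, preserves the radius, and sends the angle $\theta$
to $\theta_0-\theta$. Here $\theta_0$ equals $2\pi k/g$ up to radius
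$3/4$, and then changes linearly to $2\pi l/b$. Thus $\rho_{k,l}$ acts by
$$
\alpha_{i,j}\mapsto\alpha_{k-i,l-j},\qquad
\beta_i\mapsto\beta_{k-i},\qquad
\gamma_i\mapsto\gamma_{k-i-1},\qquad t\mapsto l-t.
$$
The `rotation' $R=\rho_{k+1,l+1}\rho_{k,l}$ does not depend on $k$ and
$l$. It adds $1$ to all indices and permutes the punctures cyclically.

By a \emph{forest} we mean an embedded forest $\Lambda$ whose vertex set
is the set of punctures. Let $\Mod_\Lambda$ be the group generated by the
twists around the curves disjoint from $\Lambda$. If $\Lambda$ has no
edges, then $\Mod_\Lambda=\Mod^0_{g,b}$. A \emph{Humphries system} is a
chain $c_1,\dots,c_{2g}$ together with a curve $c_0$ which meets $c_4$
once, misses the other $c_i$, and bounds an unpunctured pair of pants
with $c_1$ and $c_3$.

\begin{lemma}
\label{cut}
a) If $\Lambda$ is a tree, then the twists around any Humphries system
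disjoint from $\Lambda$ generate $\Mod_\Lambda$.

b) If a non-separating curve $c$ crosses a forest $\Lambda$ exactly once,
in an edge $\varepsilon$, then $\Mod_\Lambda$ and $T_c$ generate
$\Mod_{\Lambda\setminus\varepsilon}$.
\end{lemma}
\begin{proof}
Part a) is the theorem of Humphries and Johnson~\cite{Hu,Jo} for a
surface with one boundary component. For b), let $S$ be the complement of
a regular neighborhood of $\Lambda\setminus\varepsilon$. The standard
generators of the mapping class group of $S$ (see~\cite{Ge} or
\cite[\S4.4.4]{FM}) are the twists around a Humphries system and around
non-separating curves passing between consecutive boundary components.
The short arc joining two consecutive boundary components crosses one of
these curves once and misses all the others. Now $\varepsilon$ also joins
two different boundary components, and $S$ cut along $\varepsilon\cup c$
is connected. So a homeomorphism of $S$ takes that arc and that curve to
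$\varepsilon$ and $c$. It takes the other generators into $\Mod_\Lambda$.
\end{proof}

In the situation of b) we say that $c$ \emph{removes} the edge
$\varepsilon$.

\begin{corollary}
\label{mod0}
If a subgroup contains $R$, all $B_i$ and $C_i$, and one pair of twists
$A_{i,j}$, $A_{i+1,j}$, then it contains $\Mod^0_{g,b}$. For $b=1$ the
element $R$ is not needed.
\end{corollary}
\begin{proof}
Let $\Lambda$ be the equator without gap $j$. The chain
$\alpha_{i,j},\beta_i,\gamma_i,\beta_{i+1},\dots,\beta_{i+g-1}$ and the
curve $\alpha_{i+1,j}$ form a Humphries system disjoint from $\Lambda$.
The curves $R^k(\alpha_{i,j})$, $0<k<b$, remove all edges of $\Lambda$.
\end{proof}

Let $\omega$ be an oriented simple closed curve passing through $n\geq1$
punctures. The \emph{shift} along $\omega$ is the mapping class,
supported in a thin annulus around $\omega$, which slides each of these
punctures along $\omega$ to the next one. Its $n$-th power is the product
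of opposite twists around the two boundary curves of the annulus. An
involution which maps $\omega$ to itself and reverses its direction
conjugates the shift to its inverse.

For $b\geq 2$, consider the curve which starts on $\beta_i$, runs
alongside $\alpha_{i,j}$ in the top sheet to the puncture $j-\frac12$,
follows gap $j$, and returns alongside $\alpha_{i,j}$ in the bottom
sheet. Let $Y_{i,j}$ be the shift along this curve. It is supported in
the annulus between $\alpha_{i,j-1}$ and $\alpha_{i,j+1}$, it transposes
the punctures $j\pm\frac12$, and it is inverted by $\rho_{2i,2j}$.

\begin{lemma}
\label{shift}
If a subgroup contains $R$, $Y_{0,0}$, all $B_i$ and $C_i$, and one of
$A_{0,0}$ and $A_{0,1}$, then it is the whole group $\Mod_{g,b}$.
\end{lemma}
\begin{proof}
One of the curves $Y_{0,0}^{\pm1}(\beta_0)$, say $\beta'$, is obtained by
pushing $\beta_0$ alongside $\alpha_{0,0}$ across the puncture $\frac12$.
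The element $B_0T_{\beta'}^{-1}$ pushes this puncture once around hole
$0$, so it or its inverse takes $\alpha_{0,0}$ to $\alpha_{0,1}$. Hence
the subgroup contains $A_{0,0}$, $A_{0,1}$ and $A_{1,1}=RA_{0,0}R^{-1}$,
and by Corollary~\ref{mod0} it contains $\Mod^0_{g,b}$. The images of $R$
and $Y_{0,0}$ generate $\Sym_b$.
\end{proof}

\section{Generating the mapping class group by involutions}

If an involution $\rho$ inverts an element $M$, then $(\rho M)^2=1$. So a
group generated by two involutions and by $k$ elements, each inverted by
one of these two, is generated by at most $k+2$ involutions. Our elements
will have the form
$$
M=X\,Y\,(\rho X\rho)^{-1},\qquad\mbox{where } \rho Y\rho=Y^{-1}.
$$
Such an element is inverted by $\rho$ for every $X$.

\subsection{The lantern relation and equivalent curves}

Let $G$ be a subgroup of $\Mod_{g,b}$, where $g\geq 3$, and write
$(c\,|\,d)=T_cT_d^{-1}$. We call two non-separating curves
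\emph{equivalent}, and write $c\sim d$, if both $T_cT_d^{-1}$ and
$T_c^{-1}T_d$ lie in $G$. For disjoint curves these two conditions are
the same. This is an equivalence relation, and $G$ permutes its classes.
In particular, \emph{an element of $G$ which takes one curve of a class
into that class preserves the class.}

\begin{lemma}
\label{class}
Suppose that $G$ preserves a class $\cC$, and let $\hG$ be the group
generated by $G$ and the twists around the curves in $\cC$. If
$\hG=\Mod_{g,b}$, then $G=\Mod_{g,b}$.
\end{lemma}
\begin{proof}
For $c,d\in\cC$ we have
$T_c^{\pm1}(d)=T_c^{\pm1}T_d^{\mp1}(d)\in\cC$. Thus $\hG$ preserves
$\cC$, and so $\cC$ contains all non-separating curves. Since $g\geq 3$,
there is a lantern all seven of whose curves are non-separating. The
lantern relation
$$
T_{a_4}=(x_1\,|\,a_1)(x_2\,|\,a_2)(x_3\,|\,a_3)
$$
shows that $G$ contains the twist around one curve in $\cC$. It then
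contains all of them, and $G=\hG$.
\end{proof}

Each proof below has two steps: we find a class $\cC$ preserved by $G$,
and then we show that $\hG=\Mod_{g,b}$. The next two lemmas produce
equivalent curves.

\begin{lemma}
\label{trick}
Suppose that $uvu=vuv$, and that $j$ and $j'$ commute with $u$, with $v$
and with each other. If $uj,vj'\in G$, then $uv^{-1},v^{-1}u\in G$.

In particular, suppose that $c\sim c'$ and $d\sim d'$, that $c$ meets $d$
once, and that the other pairs among these four curves are disjoint. Then
$c\sim d$.
\end{lemma}
\begin{proof}
Conjugating $uj$ by $ujvj'$ gives $vj$, so $vj\in G$.
\end{proof}

\begin{lemma}
\label{comm}
Let $\sigma_2,\sigma_3,\sigma_4$ be the twists around a chain. Suppose
that $U$ commutes with $\sigma_2$ and $\sigma_3$, that $V$ commutes with
$\sigma_3$ and $\sigma_4$, and that $UV=VU$. Put $X=\sigma_3\sigma_4U$,
$Z=\sigma_3\sigma_2V$ and $K=\sigma_3(UV)^{-1}$. Then
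$$
XZX^{-1}Z^{-1}=\sigma_4\sigma_2^{-1},\qquad
Z^{-1}X^{-1}ZX=K\sigma_4\sigma_2^{-1}K^{-1}.
$$
\end{lemma}
\begin{proof}
By (\ref{braid}),
$XZX^{-1}=\sigma_4(\sigma_3\sigma_2\sigma_3^{-1})V=\sigma_4\sigma_2^{-1}Z$.
The second commutator is the conjugate by $(UV)^{-1}$ of
$$
(\sigma_2^{-1}\sigma_3^{-1}\sigma_2)(\sigma_4^{-1}\sigma_3\sigma_4)
=\sigma_3\sigma_2^{-1}\sigma_4\sigma_3^{-1},
$$
as claimed.
\end{proof}

We now prove Theorem~\ref{main}, starting with parts c) and d).

\subsection{Genus at least 3}

\begin{theorem}[4 involutions]
\label{4inv}
If $g\geq 3$, and $b\leq 3$ or $b>g$, then $\Mod_{g,b}$ is generated by
$4$ involutions.
\end{theorem}
\begin{proof}
Put $l=1$, $Y=1$ if $b\leq 3$, and $l=0$, $Y=Y_{0,0}$ if $b>g$. Let $G$
be generated by $\rho_1=\rho_{0,l}$, $\rho_2=\rho_{1,l+1}$ and the
elements
$$
M=B_1C_0\,Y\,(B_{-1}C_{-1})^{-1},\qquad F=A_{1,1}A_{0,l}^{-1},
$$
which are inverted by $\rho_1$ and $\rho_2$ respectively.

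The disjoint curves $\alpha_{0,l}$ and $\alpha_{1,1}$ lie in one class
$\cC$, which is preserved by $\rho_2$ and $F$. It is also preserved by
$M$. Indeed, if $l=1$ then $M$ fixes $\alpha_{0,1}$. If $l=0$ then
$\rho_1$ fixes $\alpha_{0,0}$, so $R$ preserves $\cC$, and $M$ fixes the
curve $R^g(\alpha_{0,0})=\alpha_{0,g-b}$. It follows that $\cC$ contains
$FM(\alpha_{1,1})=\beta_1$ and $\rho_2(\beta_1)=\beta_0$. Since $\rho_1$
fixes $\beta_0$, the group $G$ preserves $\cC$.

The class $\cC$ also contains $M(\beta_1)=\gamma_0$. Hence $\hG$ contains
all $B_i$ and $C_i$, the twists $A_{0,l}$ and $A_{1,1}$, and the element
$Y$. If $l=0$, then $\hG=\Mod_{g,b}$ by Lemma~\ref{shift}. If $l=1$, the
same follows from Corollary~\ref{mod0}, because $\rho_1$ and $R$ generate
$\Sym_b$ for $b\leq 3$. Now apply Lemma~\ref{class}.
\end{proof}

This covers $g=3$ for every $b$, and also $(g,b)=(4,5)$.

\subsection{Genus at least 5}

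\begin{theorem}[3 involutions]
\label{3inv}
If $g\geq 5$, then $\Mod_{g,b}$ is generated by $3$ involutions.
\end{theorem}
\begin{proof}
In each of three cases we define involutions $\rho_1$, $\rho_2$ and an
element $M$ inverted by $\rho_1$. We then check the hypotheses of
Lemma~\ref{class} for $G=\langle\rho_1,\rho_2,M\rangle$.

\medskip
\emph{Case 1: $b\leq 3$.} Put $s=0$ if $b=1$, and $s=1$ otherwise. Take
$\rho_1=\rho_{1,0}$ and $\rho_2=\rho_{0,-s}$, so that $\rho_1\rho_2=R$
when $s=1$. The element $M$ and its conjugate by $(\rho_1\rho_2)^2$ are
$$
M=(C_{-1}B_0A_{0,0})(C_1B_1A_{1,0})^{-1},\qquad
M'=(C_1B_2A_{2,2s})(C_3B_3A_{3,2s})^{-1}.
$$
Since $g\geq 5$ and $2s\leq b$, any two of the four bracketed factors
commute, except for the two which contain $C_1$. By Lemma~\ref{comm}, the
commutator of $M'$ and $M^{-1}$ is $B_2B_1^{-1}$. Hence all $\beta_i$ lie
in one class $\cC$. It is preserved by $G$, because $M$ fixes $\beta_3$.

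This class contains $M^{-1}(\beta_0)=\gamma_{-1}$, and so all $\gamma_i$.
It also contains $M(\beta_0)=\alpha_{0,0}$ and
$\rho_1(\alpha_{0,0})=\alpha_{1,0}$. Since $G$ maps onto $\Sym_b$,
Corollary~\ref{mod0} gives $\hG=\Mod_{g,b}$.

\medskip
\emph{Case 2: $b\geq 4$ and $g\geq 6$.} Take $\rho_1=\rho_{0,0}$,
$\rho_2=\rho_{1,1}$ and
\begin{align*}
M&=A_{-2,-1}\cdot B_{-1}C_{-2}\cdot Y_{0,0}\cdot(B_1C_1)^{-1}
   \cdot A_{2,1}^{-1},\\
M'=R^2MR^{-2}&=A_{0,1}\cdot B_1C_0\cdot Y_{2,2}\cdot(B_3C_3)^{-1}
   \cdot A_{4,3}^{-1}.
\end{align*}
By (\ref{disjoint}) the curves $\alpha_{-2,-1}$, $\alpha_{0,-1}$,
$\alpha_{0,1}$, $\alpha_{2,1}$, $\alpha_{2,3}$, $\alpha_{4,3}$ are
pairwise disjoint, and they miss $\beta_{-1}$, $\beta_1$, $\beta_3$. Thus
any two of the ten factors commute, except for the two which contain
$B_1$. By Lemma~\ref{comm} with $U=V=1$, the commutator of $M'$ and
$M^{-1}$ is $C_0C_1^{-1}$. Hence all $\gamma_i$ lie in one class $\cC$.
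It is preserved by $G$, because $M$ fixes $\gamma_2$.

Since $M(\beta_{-1})=\gamma_{-2}$, the group $\hG$ contains all $B_i$ and
$C_i$. So it contains $W=A_{-2,-1}Y_{0,0}A_{2,1}^{-1}$. We have
$B_{-2}W(\beta_{-2})=\alpha_{-2,-1}$. Therefore $\hG$ contains
$A_{-2,-1}$, its conjugates $A_{2,1}$ and $A_{0,1}$, and finally
$Y_{0,0}$. Lemma~\ref{shift} gives $\hG=\Mod_{g,b}$.

\medskip
\emph{Case 3: $b\geq 4$ and $g=5$.} Take the same involutions as in
Case~2, put $Q_i=C_{i-1}C_iB_iA_{i,i}$, and let
$$
M=Q_{-1}Y_{0,0}Q_1^{-1},\qquad R^2MR^{-2}=Q_1Y_{2,2}Q_3^{-1}.
$$
By (\ref{disjoint}), any two of these factors commute, except for
$Q_{-1}$ and $Q_3^{-1}$. Hence $G$ contains the commutator subgroup of
$\langle Q_{-1},Q_3\rangle$. Conjugation by $(C_2C_4)^{-1}$ takes
$Q_{-1}$ and $Q_3$ to
$$
C_3B_4\,(A_{-1,-1}C_4)\quad\mbox{and}\quad C_3B_3\,(A_{3,3}C_2),
$$
to which Lemma~\ref{comm} applies. Define the curves
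$$
f_i=C_i(\beta_i),\quad f_i'=C_{i-1}(\beta_i),\quad
y_i=A_{i,i}^{-1}(f_i),\quad y_i'=A_{i,i}^{-1}(f_i').
$$
The two commutators give $f_4\sim f_3'$ and $y_3\sim y_{-1}'$. Applying
powers of $R$, we get $f_{i+1}\sim f_i'$ and $y_i\sim y_{i-4}'$ for all
$i$.

Among the curves $f_4$, $f_3'$, $y_0$, $y_{-4}'$, the only intersection
is one point between $f_4$ and $y_0$. So $f_4\sim y_0$ by
Lemma~\ref{trick}. Applying $\rho_1$ and $R^4$ to this relation gives
$f_1'\sim y_0'$ and $f_3\sim y_4$. Thus
$$
f_2\sim f_1'\sim y_0'\sim y_4\sim f_3,
$$
and all $f_i$ and $f_i'$ are equivalent. Since $M(f_1)=\gamma_0$ and
$M(f_1')=\gamma_1$, all $\gamma_i$ lie in one class $\cC$. It is
preserved by $G$, because $M$ fixes $\gamma_2$.

This class contains $f_1=C_1(\beta_1)$, so $\hG$ contains all $B_i$ and
$C_i$. Hence it contains $W=A_{-1,-1}Y_{0,0}A_{1,1}^{-1}$. As
$B_{-1}W(\beta_{-1})=\alpha_{-1,-1}$, it contains all $A_{i,i}$ and
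$Y_{0,0}$. Lemma~\ref{shift} gives $\hG=\Mod_{g,b}$.
\end{proof}

\subsection{Genus 4}

In genus $4$ the elements $M$ and $M'$ of Case~1 overlap in two places,
and their commutator involves four twists. To separate these twists we
need a computation in the braid group $\Br_6$. We identify $\Br_6$ with
the group generated by the twists $\sigma_1,\dots,\sigma_5$ around a
chain $c_1,\dots,c_5$ in a regular neighborhood of this chain
(see~\cite[\S9.4]{FM}). Put
$$
X=\sigma_3\sigma_4\sigma_5,\quad Z=\sigma_3\sigma_2\sigma_1,\quad
c(m,n)=\sigma_3^m\sigma_5^n(c_4),\quad c'(m,n)=\sigma_3^m\sigma_1^n(c_2),
$$
and let $N$ be the commutator subgroup of $\langle X,Z\rangle$. Let
$\phi$ be the automorphism $\sigma_i\mapsto K\sigma_{6-i}^{-1}K^{-1}$,
where $K=\sigma_3\sigma_1^{-1}\sigma_5^{-1}$. Then $\phi(X)=Z^{-1}$ and
$\phi(Z)=X^{-1}$, so $\phi(N)=N$.

\begin{lemma}
\label{br6}
The elements $p=(c_5\,|\,c'(0,-1))$ and $r=(c'(1,-2)\,|\,c'(0,-1))$ lie
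in $N$, and
$$
\phi(p)=(c(1,0)\,|\,c_1),\qquad \phi(r)=(c(1,0)\,|\,c(0,1)).
$$
The normal closure of $\phi(r)$ in $\langle X,Z\rangle$ is $N$.
\end{lemma}
\begin{proof}
By Lemma~\ref{comm}, $N$ is the normal closure of
$w=(c(1,-1)\,|\,c'(1,-1))$. By (\ref{braid}), $X$ takes $c_5$ to
$c(1,-1)$ and $c'(0,-1)$ to $c'(1,-1)$. So $p=X^{-1}wX$, and
symmetrically $(c_1\,|\,c(0,-1))=Z^{-1}w^{-1}Z$. Using (\ref{braid})
again,
$$
w^{-1}(c_1)=T_{c'(1,-1)}(c_1)=c'(1,-2),\qquad
w^{-1}(c(0,-1))=T_{c'(1,-1)}(c_3)=c'(0,-1).
$$
Hence $r$ is conjugate to $w^{-1}$ in $\langle X,Z\rangle$, and $N$ is
the normal closure of $r$ and of $\phi(r)$. Each of $p$ and $r$ is a
product of two commuting twists. Their images are read off from
$\phi(\sigma_5)=\sigma_1^{-1}$ and
$\phi(T_{c'(m,n)})=T_{c(1-m,-1-n)}^{-1}$.
\end{proof}

Now let $g=4$ and $b\neq 5,6$. Our generators depend on integers $s$, $l$
and on an element $Y$, which are listed below. Unless the list says
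otherwise, we put
$$
\rho_1=\rho_{1,l},\quad \rho_2=\rho_{0,l-s},\quad
\alpha_i^+=\alpha_{i,si},\quad \alpha_i^-=\alpha_{i,si+l-s},\quad
\beta_i^+=\beta_i^-=\beta_i,
$$
and we write $A_i^\pm$, $B_i^\pm$ for the corresponding twists.

\begin{itemize}
\item[(i)] $b=1$ or $2$. Take $s=l=0$ and $Y=1$. For $b=2$ we replace
$\rho_2$ by $\rho_{0,0}Y_{2,1}$, which is an involution because
$\rho_{0,0}=\rho_{4,2}$.

\item[(ii)] $b=3$. Take $s=1$, $l=0$ and $Y=1$.

\item[(iii)] $b=4$. Take $s=1$ and $l=2$. Consider the curve which
follows gap $1$ from $\frac12$ to $\frac32$, crosses the top sheet to
$\frac72$, follows gap $3$ to $\frac52$, and crosses the bottom sheet
back to $\frac12$. Both crossings pass between holes $0$, $1$ and between
holes $2$, $3$, and miss $\alpha_{0,0}$, $\alpha_{1,2}$, $\alpha_{2,2}$,
$\alpha_{3,4}$. Let $Y$ be the shift along this curve. Both $\rho_1$ and
$R^2$ reverse the curve, so both invert $Y$.

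\item[(iv)] $b\geq 7$ and $b\not\equiv 1\pmod 4$. Take $s=1$, $l=0$ and
$Y=H_{-1}H_1^{-1}$, where $H_j$ is the half twist along gap $j$.

\item[(v)] $b\geq 9$ and $b\equiv 1\pmod 4$. Use the model with $b-4$
punctures on the equator, and add a puncture $p_i$ at the innermost point
of each $\beta_i$. Take $s=1$ and $l=2$. The map $A_0^+(A_0^-)^{-1}$
pushes the puncture $\frac12$ to hole $0$ through one sheet and back
through the other. Call these the positive and the negative sheet, in this
order, and let $\beta_i^\pm$ be $\beta_i$ pushed slightly into the sheet
of that sign. Let $\mu$ be the arc from $\frac12$ to $p_0$ in the
negative sheet which passes directly between holes $0$ and $1$. Let
$Y=H_\mu H_{\rho_1(\mu)}^{-1}$ be the product of opposite half twists
along $\mu$ and $\rho_1(\mu)$.
\end{itemize}

In every case $\rho_1$ inverts $Y$, and therefore it inverts
$$
M=X_0YZ_1^{-1},\qquad\mbox{where } X_i=C_{i-1}B_i^+A_i^+
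\mbox{ and } Z_i=C_iB_i^-A_i^-.
$$
On the curves $\alpha_i^\pm$ and $\beta_i^\pm$ the involutions change the
sign, and they replace $i$ by $1-i$ and by $-i$ respectively. For $b=2$
we use this description of $\rho_2$ only on curves fixed by $Y_{2,1}$,
namely $\alpha_i^\pm$ with $|i|\leq 2$ and $\beta_i$ with $|i|\leq 1$.
The $\gamma_i$ are also fixed by $Y_{2,1}$. Thus
$$
M_{-1}:=\rho_2M^{-1}\rho_2=X_{-1}Y_{-1}Z_0^{-1},\qquad
M_1:=\rho_1M_{-1}^{-1}\rho_1=X_1Y_1Z_2^{-1},
$$
where $Y_i=R^iYR^{-i}$. We need three properties of this construction.

\begin{itemize}
\item[(P1)] \emph{The curves $\alpha_i^+$, $-2\leq i\leq 1$, and
$\alpha_i^-$, $-1\leq i\leq 2$, are pairwise disjoint.} This follows from
(\ref{disjoint}); in (iii) note that $\alpha_{-2}^+=\alpha_{2,2}$ and
$\alpha_2^-=\alpha_{2,3}$.

\item[(P2)] \emph{The curves $d^\pm=(A_0^\pm)^{-1}(\beta_0^\pm)$ are
disjoint.} Equivalently, $A_0^+(A_0^-)^{-1}(\beta_0^-)$ misses
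$\beta_0^+$. In (i)--(iv) this is (\ref{leaves}). In (v) the first curve
is $\beta_0^-$ pushed through the negative sheet across the puncture
$\frac12$, so it misses $\beta_0^+$.

\item[(P3)] \emph{The elements $Y_{-1}$ and $Y_1$ commute, and fix every
curve of the two disjoint chains}
$$
\alpha_0^-,\ \beta_0^-,\ \gamma_0,\ \beta_1^+,\ \alpha_1^+
\qquad\mbox{\emph{and}}\qquad
\alpha_2^-,\ \beta_2^-,\ \gamma_2,\ \beta_{-1}^+,\ \alpha_{-1}^+.
$$
In (iii), $Y_1=Y_{-1}^{-1}$ is a shift along a curve which separates the
two chains. In (iv) the chains cross the gaps $\pm1$, while the half
twists are along the disjoint gaps $-2$, $0$, $2$. In (v) the half twists
are along four disjoint arcs. These miss the four $\alpha$-curves of the
chains, and among the $\beta_i^\pm$ and $\gamma_i$ they cross only
$\gamma_{\pm1}$, $\beta_{\pm1}^-$, $\beta_0^+$ and $\beta_2^+$.
\end{itemize}

\begin{lemma}
\label{genus4}
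The group $G=\langle\rho_1,\rho_2,M\rangle$ preserves a class $\cC$ which
contains the first chain in (P3).
\end{lemma}
\begin{proof}
The two chains define homomorphisms
$\iota,\iota':\Br_6\to\Mod_{4,b}$ with commuting images, and
$$
M_1=\iota(X)\,\iota'(\phi(X))\,Y_1,\qquad
M_{-1}^{-1}=\iota(Z)\,\iota'(\phi(Z))\,Y_{-1}^{-1}.
$$
By (P3), the group $G$ contains $\iota(n)\iota'(\phi(n))$ for all
$n\in N$. Put
$$
a=\alpha_{-1}^-,\quad f^+=C_2(\beta_{-1}^+),\quad f^-=C_1(\beta_1^-),\quad
x=C_0(A_0^-)^{-2}(\beta_0^-),\quad y=A_{-1}^+(\beta_{-1}^+).
$$
Taking $n=p$ and $n=pr^{-1}$, we see that $G$ contains
\begin{align*}
F&=(\alpha_1^+\,|\,d^-)(f^+\,|\,\alpha_2^-),\\
F'=\rho_2F\rho_2&=(a\,|\,d^+)(f^-\,|\,\alpha_{-2}^+),\\
E&=(\alpha_1^+\,|\,x)(y\,|\,\alpha_2^-).
\end{align*}

\emph{Step 1: $(y\,|\,a)\in G$.} Among the eight curves in $F$ and $F'$,
the curve $\alpha_1^+$ meets $f^-$ once and $f^+$ meets $a$ once. By (P1)
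and (P2) all other pairs are disjoint. Lemma~\ref{trick} gives
$uv^{-1},v^{-1}u\in G$ for
$$
u=A_1^+T_{f^+},\qquad v=T_{f^-}T_a.
$$
By (\ref{leaves}) the curves $y$ and $f^+$ are disjoint, so $E$ commutes
with $u$. Hence the same two inclusions hold with $v'=EvE^{-1}$ in place
of $v$, and $G$ contains $v'^{-1}v$ and $v'v^{-1}$. We have
$v'=T_{f^*}T_{a^*}$, where
$$
f^*=A_1^+T_x^{-1}(f^-),\qquad a^*=T_y(a).
$$
The map $C_1C_0(A_0^-)^{-2}$ takes $\beta_0^-$ and $C_0^{-1}(\beta_1^-)$
to $x$ and $f^-$, so $x$ meets $f^-$ once. By (\ref{leaves}), $f^*$ is
disjoint from $f^-$. Both of these curves miss $a$ and $y$, and $y$ meets
$a$ once. Therefore, by (\ref{braid}),
$$
v'^{-1}v\cdot v'v^{-1}=T_{a^*}^{-1}T_aT_{a^*}T_a^{-1}=(y\,|\,a).
$$

\emph{Step 2: $\alpha_1^+\sim d^-$.} Conjugating $(y\,|\,a)$ by $F$ gives
$(y\,|\,T_{f^+}(a))$, so $(a\,|\,T_{f^+}(a))\in G$. Conjugating this by
$F'$ gives $(a\,|\,f^+)$. Hence $G$ contains
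$(f^+\,|\,y)=\iota'(\phi(r))$. Conjugation by $M_{-1}$ and $M_1^{-1}$
acts on the image of $\iota'$ as conjugation by $\iota'(X)$ and
$\iota'(Z)$. By Lemma~\ref{br6}, $G$ contains $\iota'(N)$, and in
particular the second factor of $F$. So it contains the first factor
$(\alpha_1^+\,|\,d^-)$.

\smallskip
\emph{Step 3: the class $\cC$ of $\alpha_1^+$ is preserved by $G$.} The
class $\rho_1\cC$ contains $\alpha_0^-$ and $(A_1^+)^{-1}(\beta_1^+)$,
and the class $\rho_2\cC$ contains $a$ and $d^+$. The only intersection
among these four curves is one point between $\alpha_0^-$ and $d^+$. By
Lemma~\ref{trick}, $\rho_1\cC=\rho_2\cC$, so $\rho_1\rho_2$ preserves
$\cC$. So does $M_{-1}$, which fixes $\alpha_1^+$, and so do its
conjugates $M$ and $M_1$ by $\rho_1\rho_2$ and $(\rho_1\rho_2)^2$.

Now $X$ acts by $c_3\mapsto c_4\mapsto c_5$ and $Z$ acts by
$c_3\mapsto c_2\mapsto c_1$. Hence the whole first chain lies in $\cC$.
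In particular $\rho_1(\alpha_1^+)=\alpha_0^-\in\cC$, so $\rho_1$
preserves $\cC$ too.
\end{proof}

\begin{theorem}[3 involutions in genus 4]
\label{g4}
If $b\neq 5,6$, then $\rho_1$, $\rho_2$ and $\rho_1M$ generate
$\Mod_{4,b}$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{class} and~\ref{genus4}, it suffices to show that
$\hG=\Mod_{4,b}$. Applying $\rho_1$ and $\rho_2$ repeatedly to the first
chain, we see that $\cC$ contains all $\beta_i^\pm$ and $\gamma_i$. It
also contains $\alpha_{0,0}$, $\alpha_{1,0}$ if $l=0$, and
$\alpha_{0,1}$, $\alpha_{1,1}$ if $l=2$. When $s=1$ we have
$R=\rho_1\rho_2$. So Corollary~\ref{mod0} gives
$\Mod^0_{4,b}\subset\hG$, except when $b=2$ and in (v). In these two
cases we use Lemma~\ref{cut} directly.

If $b=2$, then $\hG$ contains $\Mod_\Lambda$, where $\Lambda$ is gap $1$.
The curve $\rho_2(\beta_2)=Y_{2,1}^{-1}(\beta_2)$ removes the only edge.

In (v), let $\Lambda$ be the tree formed by the equator without gap $1$
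and by four arcs in the negative sheet: an arc from $\frac12$ to $p_0$
passing between holes $3$ and $0$, and the segments $p_0p_1$, $p_1p_2$,
$p_2p_3$. It misses the Humphries system formed by the chain
$\alpha_{0,1},\beta_0^+,\gamma_0,\dots,\gamma_2,\beta_3^+$ and
$\alpha_{1,1}$. The curves $\gamma_3$, $\beta_0^-$, $\beta_1^-$,
$\beta_2^-$ remove the four arcs in turn, and the curves $\alpha_{i,i}$
remove the other edges.

It remains to see that $G$ maps onto $\Sym_b$. For $b\leq 3$ the
involutions $\rho_1$ and $\rho_2$ suffice. In (iii), $R$ and $Y$ act as
$4$-cycles which are not powers of each other, so they generate $\Sym_4$.

In (iv), $(YY_3)^2$ acts as a $3$-cycle on three consecutive punctures.
Its conjugates by the powers of $R$ generate the alternating group. If
$b$ is even then $R$ is an odd permutation, and if $b\equiv 3\pmod 4$
then $\rho_1$ is.

In (v), $R$ acts as a product of two cycles of coprime lengths $4$ and
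$b-4$. So the image of $G$ contains each of these cycles, and the first
is odd. It also contains the image $(p_0\ \frac12)(p_1\ \frac32)$ of $Y$
and its conjugate $(p_1\ \frac52)(p_2\ \frac72)$. The square of their
product is a $3$-cycle on $p_1$, $\frac32$, $\frac52$. Conjugating, we
get all $3$-cycles $(p_i\ \ t\ \ t+1)$, and these generate the
alternating group.
\end{proof}

\subsection{Genus 4 and six punctures}

Here we use a different construction, in which the product of two of the
involutions is a cube root of $A_1^{-1}A_4$.

\begin{theorem}[3 involutions, six punctures]
\label{g4b6}
The group $\Mod_{4,6}$ is generated by $3$ involutions.
\end{theorem}
\begin{proof}
Start with the unpunctured surface, with holes $1,2,3,4$. Let $\alpha_i$
be the double of the radial segment from hole $i$ to the equator, and let
$A_i$ be the twist around it. Let $\beta_i^+$ and $\beta_i^-$ be
$\beta_i$ pushed into the top and the bottom sheet. Let $\rho_2$ be the
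half turn around the line through holes $1$ and $3$.

Place four punctures at fixed points of $\rho_2$: $x_1$ at the innermost
point of $\beta_1$, $x_2$ and $x_3$ at the innermost and the outermost
point of $\beta_3$, and $x_4$ at the point of the equator nearest to hole
$3$. Place $x_5$ and $x_6=\rho_2(x_5)$ in a tiny disk around $x_4$. Join
the punctures into a simple closed curve $\omega$ by edges
$\varepsilon_i$ from $x_i$ to $x_{i+1}$, with indices modulo $6$:
\begin{itemize}
\item $\varepsilon_1$ and $\varepsilon_3$ are straight segments in the
top sheet;
\item $\varepsilon_2$ is the half of $\beta_3$ which faces hole $2$;
\item $\varepsilon_4$ and $\varepsilon_5$ lie in the tiny disk;
\item $\varepsilon_0$ runs in the bottom sheet between holes $2$, $3$ and
between holes $4$, $1$ to the equator, and then in the top sheet back
between holes $4$, $1$ to $x_1$.
\end{itemize}
The curve $\omega$ divides the surface into two parts $S$ and $S'$ of
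genus $2$. The part $S$ contains the chain
$\alpha_1,\beta_1^-,\gamma_1,\beta_2,\alpha_2$, and $S'$ contains the
chain $\alpha_4,\beta_4,\gamma_3,\beta_3^-$.

Choose an orientation-preserving homeomorphism $S\to S'$ which takes
$\alpha_1$, $\beta_1^-$ to $\alpha_4$, $\beta_4$ and restricts to the
reflection $x_i\mapsto x_{2-i}$ of $\omega$. Together with its inverse it
defines an involution $\rho_1$.

A regular neighborhood of the chain $\alpha_1,\beta_1^-,\gamma_1$ has two
boundary curves. One is $\alpha_2$; call the other $\delta$. The curves
$\alpha_2$, $\gamma_1$, $\delta$ are disjoint and each meets $\beta_2$
once. A regular neighborhood of these four curves is $S$ cut along
$\alpha_1$. So the star relation~\cite{Ge} reads
$(A_2B_2C_1T_\delta)^3=A_1^2T_{\partial S}$, where $\partial S$ is
$\omega$ pushed into $S$. Let $Y$ be the shift along $\omega$, directed
so that $Y^6=T_{\partial S}^{-1}T_{\partial S'}$, and put
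$$
X=A_1^{-1}A_2B_2C_1T_\delta,\qquad M=X\,Y^2\,(\rho_1X\rho_1)^{-1}.
$$
The three factors of $M$ commute and $X^3=A_1^{-1}T_{\partial S}$. Hence
$M^3=A_1^{-1}A_4$.

For $G=\langle\rho_1,\rho_2,M\rangle$, the curves $\alpha_1$ and
$\alpha_4$ therefore lie in one class $\cC$. It is preserved by $G$,
because $\rho_1$ exchanges these curves, while $\rho_2$ and $M$ fix
$\alpha_1$. The class $\cC$ contains
$$
\rho_2(\alpha_4)=\alpha_2,\quad M(\alpha_2)=\beta_2,\quad
\rho_2(\beta_2)=\beta_4,\quad \rho_1(\beta_4)=\beta_1^-,
$$
and $M(\beta_1^-)=A_1^{-1}A_2B_2C_1(\beta_1^-)$. Since
$T_{\beta_1^-}C_1(\beta_1^-)=\gamma_1$, it follows that $C_1\in\hG$. The
twists around the chain of five curves in $S$ generate the mapping class
group of $S$. So $\hG$ contains the mapping class groups of $S$ and of
$S'$, and hence $Y^2$. It also contains $C_4=\rho_2C_1\rho_2$.

The chain
$\alpha_2,\beta_2,\gamma_1,\beta_1^-,\gamma_4,\beta_4,\gamma_3,\beta_3^-$
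and the curve $\alpha_1$ form a Humphries system disjoint from the tree
$\Lambda=\varepsilon_1\cup\dots\cup\varepsilon_5$. Thus
$\Mod_\Lambda\subset\hG$. The curve $\beta_1^+=\rho_2(\beta_1^-)$ crosses
$\omega$ twice, in $\varepsilon_0$ and $\varepsilon_1$. The curve
$\beta_3^+=\rho_2(\beta_3^-)$ crosses $\omega$ twice, in $\varepsilon_1$
and $\varepsilon_3$. These two curves remove $\varepsilon_1$ and
$\varepsilon_3$, and their images under $Y^{\pm2}$ then remove
$\varepsilon_2$, $\varepsilon_5$ and $\varepsilon_4$. So
$\Mod^0_{4,6}\subset\hG$.

Finally, $\rho_2$ acts on the punctures as the transposition
$(x_5\ x_6)$. Conjugating it by $Y^2$ and $\rho_1$, we get all
transpositions $(x_i\ x_{i+1})$. Hence $\hG=\Mod_{4,6}$, and
Lemma~\ref{class} applies.
\end{proof}

Theorems~\ref{4inv}, \ref{3inv}, \ref{g4} and~\ref{g4b6}, together with
Remark~\ref{lower}, prove Theorem~\ref{main}.

\begin{remark}
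We have not been able to decide whether $\Mod_{4,5}$ is generated by $3$
involutions. For five punctures we found no element $Y$ which satisfies
(P3) and gives the whole symmetric group. The construction of
Theorem~\ref{g4b6} needs the number of punctures on $\omega$ to be
divisible by $3$. We know of no obstruction, and we expect the answer to
be $3$ in this case as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{APY1}
T.~Altun\"oz, M.~Pamuk and O.~Y{\i}ld{\i}z.
On the involution generators of the mapping class group of a punctured
surface. arXiv:2209.12382.

\bibitem{APY2}
T.~Altun\"oz, M.~Pamuk and O.~Y{\i}ld{\i}z.
Minimal generation of mapping class groups: a survey of the orientable
case. arXiv:2511.16840.

\bibitem{BF}
T.~E. Brendle and B.~Farb.
Every mapping class group is generated by 6 involutions.
\emph{J. Algebra} 278 (2004), 187--198.

\bibitem{FM}
B.~Farb and D.~Margalit.
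\emph{A Primer on Mapping Class Groups}.
Princeton University Press, 2012.

\bibitem{Ge}
S.~Gervais.
A finite presentation of the mapping class group of a punctured surface.
\emph{Topology} 40 (2001), 703--725.

\bibitem{GS}
Q.~Guo and D.~Sun.
The involution rank of ${\rm MCG}(\Sigma_3)$ is four. arXiv:2610.22774.

\bibitem{Hu}
S.~P. Humphries.
Generators for the mapping class group.
In \emph{Topology of Low-Dimensional Manifolds}, Lecture Notes in Math.
722, Springer, 1979, 44--47.

\bibitem{Jo}
D.~Johnson.
The structure of the Torelli group I.
\emph{Ann. of Math.} 118 (1983), 423--442.

\bibitem{Ka}
M.~Kassabov.
Generating mapping class groups by involutions. arXiv:math/0311455.

\bibitem{Ko}
M.~Korkmaz.
Mapping class group is generated by three involutions. arXiv:1904.08156.

\bibitem{Luo}
F.~Luo.
Torsion elements in the mapping class group of a surface.
arXiv:math/0004048.

\bibitem{MS}
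D.~Margalit and S.~Schleimer.
Dehn twists have roots.
\emph{Geom. Topol.} 13 (2009), 1495--1497.

\bibitem{MP}
J.~McCarthy and A.~Papadopoulos.
Involutions in surface mapping class groups.
\emph{Enseign. Math.} 33 (1987), 275--290.

\bibitem{Mo1}
N.~Monden.
Generating the mapping class group of a punctured surface by involutions.
arXiv:0807.0916.

\bibitem{Mo3}
N.~Monden.
On roots of Dehn twists.
\emph{Rocky Mountain J. Math.} 44 (2014).

\bibitem{Mo2}
N.~Monden.
On minimal generating sets for the mapping class group of a punctured
surface. arXiv:2103.01525.

\bibitem{Yi}
O.~Y{\i}ld{\i}z.
Generating the mapping class group by three involutions.
arXiv:2002.09151.

\end{thebibliography}

\end{document}
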